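\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\UAR}{\mathrm{UAR}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eb}{\bar\epsilon}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\cost}{cost}
\allowdisplaybreaks

\title{The Price of Learning Without Envy:\\ Minimax Regret for Online Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the bandit model of online fair division due to Procaccia, Schiffer and Zhang. There are $n$ players with unknown mean values for $m$ item types, and each of $T$ items must be allocated by a rule that is fair in expectation. The known regret bound under envy-freeness is $\tilde O(T^{2/3})$ with a factor exponential in $n$, and it was left open whether a polynomial factor is possible. We show that it is, and we find the optimal one. Explore-then-commit achieves regret $\tilde O(nm^{1/3}T^{2/3})$ for every $T$. An adaptive algorithm achieves $\tilde O(n^{2/3}m^{1/3}T^{2/3})$ once $T$ exceeds a polynomial in $n$ and $m$, and we prove a lower bound that matches this up to logarithmic factors. Under proportionality the optimal regret for large $T$ is $\Theta((n\log T)^{1/3}T^{2/3})$, whatever the number $m\ge2$ of types. The upper bounds for envy-freeness rest on a new way to make an envy-free allocation robust to estimation error.
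\end{abstract}

\section{Introduction}

A food bank that serves many pantries has to route each donation as it arrives. It finds out what a product is worth to a pantry only by sending it there. It would like to put the donations to their best use, and it also owes the pantries fair treatment while it is still learning.

Procaccia, Schiffer and Zhang~\cite{PSZ} modeled this as a bandit problem with fairness constraints. In every round the allocation rule must be \emph{envy-free} or \emph{proportional} in expectation with respect to the true, unknown, mean values. \emph{Regret} is the social welfare lost against the best fair rule. Their main theorem gives regret $\tilde O(T^{2/3})$ for both notions, and they show that the exponent $2/3$ is optimal.

For envy-freeness, however, their proof carries a factor $e^{O(n^3\log n)}$, and they ask whether the dependence on the number of players can be made polynomial. We take up the full question behind this one: \emph{how does the optimal regret depend on the numbers of players and item types?}

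\subsection{Our Results}

We measure regret in units of expected welfare, so that it never exceeds $T$. For envy-freeness, we show that the minimax regret is
\[
\tilde\Theta\big(n^{2/3}m^{1/3}T^{2/3}\big)
\]
whenever $n$ and $m$ exceed absolute constants and $T\ge n^{16}m$ (Theorems~\ref{thm:ef} and~\ref{thm:eflow}). For all $n$, $m$ and $T$, we show that the explore-then-commit algorithm of~\cite{PSZ}, with a retuned exploration period, has regret $\tilde O(nm^{1/3}T^{2/3})$. This answers their question. Both algorithms solve only linear programs of polynomial size.

For proportionality, we show that the minimax regret is $\Theta((n\log T)^{1/3}T^{2/3})$ for all $n,m\ge2$ and $T$ above a polynomial threshold (Theorems~\ref{thm:prop} and~\ref{thm:proplow}). Thus the two notions share the exponent of $T$, but envy-freeness is harder to learn by a factor of about $(nm)^{1/3}$.

The main tool is Lemma~\ref{lem:robust}. Its first part says that protecting envy-freeness against errors of size $\eb$ costs $O(n\eb)$ in welfare, which is optimal. Its second part says that the factor $n$ drops to $\sqrt{n\log n}$ if an allocation is also credited for what it teaches the learner. Informally, errors are expensive when they add up along a long chain of nearly envious players, and along such a chain exploration is cheap.

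\subsection{Related Work}

\textbf{Online Fair Division.}
The closest work is~\cite{PSZ} and its sequel by Schiffer and Zhang~\cite{SZ}. The sequel assumes that each player's mean values sum to one. It then obtains $\tilde O(\sqrt T)$ regret for proportionality and shows that $T^{2/3}$ remains necessary for envy-freeness. We know of no earlier bound for envy-freeness that is polynomial in $n$, and of no lower bound in this model that grows with $n$ or $m$. Yamada et al.~\cite{Y} learn to maximize Nash welfare without per-round constraints. Dang et al.~\cite{D} and Li et al.~\cite{L} seek low envy from noisy values, without a welfare benchmark.

\textbf{Subsidies and Robustness.}
Allocations in which every pair of players has either strict slack or identical bundles appear in Zeng and Psomas~\cite{ZP} and are central to~\cite{PSZ}. Removing envy by subsidies equal to longest-path weights is standard; see Halpern and Shah~\cite{HS}. We use this idea with a small share of every item in the role of money. Conitzer et al.~\cite{C} use cycle rotations and payment reductions to make an approximately incentive compatible mechanism exactly so, at a loss linear in the number of types. There the types are known, so ties are harmless. Here an unresolved tie can violate the constraints.

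\textbf{Multi-armed Bandits.}
Per-round constraints that depend on unknown parameters are studied in safe linear bandits~\cite{A}. Our exploration bonus is proportional to the squared confidence width. It trades regret against information in the spirit of information-directed sampling~\cite{RV} and the decision-estimation coefficient~\cite{F}. Our lower bound for envy-freeness embeds many copies of the hidden-arm argument of Auer et al.~\cite{ACFS} in a new fair division instance.

\section{Model}

\subsection{Online Allocation With Unknown Values}

There are $n\ge2$ players and $m$ item types. Player $i$'s values for items of type $k$ are independent and sub-Gaussian with unknown mean $\mu_{ik}$. As in~\cite{PSZ}, the means lie in a known interval bounded away from zero. We also assume a known bound on the variance proxy. After rescaling, $\mu_{ik}\in[a,1]$ with $a>0$, and the variance proxy is at most $1$.

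An \emph{allocation} is a nonnegative $n\times m$ matrix $X$ whose rows satisfy $\sum_iX_i=\one$. The row $X_i$ is the \emph{bundle} of player $i$, and $\UAR$ is the allocation with all entries $1/n$. In round $t\in[T]$ the algorithm chooses an allocation $X^t$. An item of uniformly random type $k_t$ then arrives and goes to player $i_t=i$ with probability $X^t_{ik_t}$. Only that player's value is observed.

For $x,y\in\mathbb R^m$ we write
\[
\ip xy=\frac1m\sum_kx_ky_k,\qquad \mass(x)=\ip\one x .
\]
Absolute values and squares of vectors are taken coordinatewise. The expected welfare of one round is $W(X)=\sum_i\ip{\mu_i}{X_i}$, and we put $c_i=\mass(\mu_i)\in[a,1]$.

\subsection{Fairness Notions}

\begin{definition}
An allocation $X$ is \emph{envy-free} (in expectation) if $\ip{\mu_i}{X_i}\ge\ip{\mu_i}{X_l}$ for all $i,l$. It is \emph{proportional} (in expectation) if $\ip{\mu_i}{X_i}\ge c_i/n$ for all $i$.
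\end{definition}

The allocation $\UAR$ has both properties for every $\mu$. Some bundle $X_i$ has mass at most $1/n$, and in an envy-free allocation its owner envies nobody. Hence envy-freeness implies
\begin{equation}\label{eq:mass}
\mass(X_j)\le\frac1{an}\qquad\text{for all }j.
\end{equation}

\subsection{Regret and Problem Formulation}

Fix one of the two notions, and let $\OPT$ be the largest welfare of a fair allocation.

\begin{definition}
An algorithm \emph{achieves regret $R$} if, on every instance, with probability at least $1-1/T$ all of $X^1,\dots,X^T$ are fair and $\sum_t(\OPT-W(X^t))\le R$.
\end{definition}

The regret in~\cite{PSZ} omits the factor $1/m$ from the inner product, so it equals $m$ times ours. Throughout, $L=\ln(16nmT^2)$. Constants in $O(\cdot)$ depend only on $a$, polynomially in $1/a$, and $\tilde O(\cdot)$ also hides powers of $L$.

\section{Fairness Machinery}

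For a nonnegative matrix $\epsilon$ of error bounds, define the polyhedral cone
\[
\K(\mu,\epsilon)=\big\{Z\in\mathbb R_{\ge0}^{n\times m}:\ \ip{\mu_i}{Z_i-Z_l}\ge\ip{\epsilon_i}{|Z_i-Z_l|}\ \text{ for all }i,l\big\}.
\]
An allocation lies in $\K(\mu,\epsilon)$ exactly when it is envy-free for every mean matrix within $\epsilon$ of $\mu$. Given also a number $\eb>0$, define the \emph{bonus}
\[
h(Z)=\sum_i\ip{\epsilon_i^2/\eb^2}{Z_i}.
\]
It is large when players receive items about which little is known.

\begin{lemma}\label{lem:robust}
Let $\OPT$ refer to envy-freeness, and suppose that $\epsilon_{ik}\le\eb\le a/2$ for all $i,k$.
\begin{enumerate}
\item[(a)] Some allocation $X\in\K(\mu,\epsilon)$ has $W(X)\ge\OPT-120\,n\eb/a^3$.
\item[(b)] If $\eb\le a/(600n^5)$, then some allocation $X\in\K(\mu,\epsilon)$ has
\[
W(X)+h(X)\ge\OPT-192\,\eb\sqrt{n\log_2n}/a^3 .
\]
\end{enumerate}
\end{lemma}

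\begin{proof}[Proof sketch]
Duality replaces the supply constraint $\sum_iX_i=\one$ by prices. We may then offer the bundles of an optimal allocation as a menu, attach a small subsidy to each, and let any number of players pick the same one. We raise the subsidies greedily, from expensive bundles to cheap ones, until every player has a clear favorite. The increases are paid for by players who move to cheaper bundles. This gives (a).

For (b), suppose that a player is nearly indifferent to a bundle whose value she knows poorly. Steering her to it earns a bonus, so we are done unless that bundle is more expensive than her own. Price differences telescope along a chain, and the Cauchy--Schwarz inequality then bounds the total error along any chain. Appendix~\ref{app:robust} has the full proof.
\end{proof}

\begin{remark}
The factor $n$ in (a) is necessary. Let $m=2$, let $n$ be even, and let $n\eb\le1/2$. Take $\epsilon\equiv\eb$ and $\mu_i=(\frac12+x_i,\frac12-x_i)$ with $x_i=(i-\frac{n+1}2)\eb$. Adding the two constraints between $i$ and $i+1$ forces $X_i=X_{i+1}$. So the only allocation in $\K(\mu,\epsilon)$ is $\UAR$, with welfare $1/2$. Sharing each type equally among the players who prefer it is envy-free and has welfare $1/2+n\eb/4$.
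\end{remark}

The analogous statement for proportionality is simpler. Its proof adapts the redistribution of slack in~\cite[Lemma~2]{PSZ}.

\begin{lemma}\label{lem:prop}
Let $\OPT$ refer to proportionality. Let $\zeta,\eb>0$, and suppose that $\underline\mu_{ik}\ge\max\{a,\mu_{ik}-\epsilon_{ik}\}$ for all $i,k$. Then there is an allocation $X$ with
\[
W(X)+h(X)\ge\OPT-2\zeta/a-n\eb^2/a^2
\]
such that either $X=\UAR$ or $\ip{\underline\mu_i}{X_i}\ge(c_i+\zeta)/n$ for all $i$.
\end{lemma}

\begin{proof}
Let $Y$ be optimal. Put $u_i=\ip{\mu_i}{Y_i}$, $\sigma_i=u_i-c_i/n\ge0$ and $d_i=\ip{\epsilon_i}{Y_i}+\zeta/n$. Let $\sigma=\sum_i\sigma_i=\OPT-W(\UAR)$ and $d=\sum_id_i$.

If $\sigma<2d/a$, take $X=\UAR$. Otherwise let $f_i=d\sigma_i/(a\sigma u_i)\le1/2$ and
\[
X_i=(1-f_i)Y_i+\frac{d_i}d\sum_lf_lY_l .
\]
The pool $\sum_lf_lY_l$ has mass at least $\sum_lf_lu_l=d/a$. Since $f_iu_i\le\sigma_i$, we get
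\[
\ip{\underline\mu_i}{X_i}\ge u_i-f_iu_i-\ip{\epsilon_i}{Y_i}+d_i\ge(c_i+\zeta)/n .
\]
In both cases $W(X)\ge\OPT-2d/a$, and $X\ge Y/n$ entrywise. By Cauchy--Schwarz, $d-\zeta\le\eb\sqrt{h(Y)}\le\eb\sqrt{nh(X)}$. Hence $2d/a\le2\zeta/a+h(X)+n\eb^2/a^2$.
\end{proof}

\section{Algorithm and Regret Bounds}

Let $N_{ik}$ be the number of items of type $k$ that player $i$ has received so far. If $N_{ik}\ge8L$, let $\hat\mu_{ik}$ be their average value and let $\epsilon_{ik}=\sqrt{8L/N_{ik}}$. Otherwise let $\hat\mu_{ik}=1/2$ and $\epsilon_{ik}=1$. Write $\hat W$ for welfare computed with $\hat\mu$.

\begin{algorithm}[htb]
\caption{Envy-Free Learning With a Variance Bonus}\label{alg}
\begin{algorithmic}
\Require $\eb\in(0,a/2]$ and $\chi\in\{0,1\}$
\State Use $\UAR$ in the first $T_0=\lceil16nmL/\eb^2\rceil$ rounds.
\For{$t=T_0+1$ to $T$}
\State Update $\hat\mu$, $\epsilon$ and $h$.
\State Use an allocation $X^t\in\K(\hat\mu,\epsilon/2)$ that maximizes $\hat W(X)+\chi h(X)$.
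\EndFor
\end{algorithmic}
\end{algorithm}

The maximization is always feasible, because $\UAR$ is in the cone. With one auxiliary variable for each $|X_{ik}-X_{lk}|$, it is a linear program of size $O(n^2m)$. When $\chi=0$, our analysis also allows the first solution to be used in all later rounds. That variant is the algorithm of~\cite{PSZ} with a different exploration length and confidence radius.

\begin{thm}\label{thm:ef}
Under envy-freeness, for all $n,m,T$ and a suitable $\eb$, Algorithm~\ref{alg} achieves regret
\begin{enumerate}
\item[(a)] $O\big(n\,(mL)^{1/3}\,T^{2/3}\big)$ with $\chi=0$;
\item[(b)] $O\big((n^2mL^2\log n)^{1/3}\,T^{2/3}+n^{11}mL^2\big)$ with $\chi=1$.
\end{enumerate}
In particular, the bound in (b) is $\tilde O(n^{2/3}m^{1/3}T^{2/3})$ for $T\ge n^{16}m$.
\end{thm}

\begin{thm}\label{thm:prop}
Under proportionality, for all $n,m,T$, some algorithm achieves regret $O\big((nL)^{1/3}T^{2/3}+nL\sqrt{mT}\big)$.
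\end{thm}

\begin{proof}[Proof sketch]
Lemmas~\ref{lem:robust} and~\ref{lem:prop} bound the regret of a round by a fixed term plus a multiple of the bonus collected in that round. The bonuses sum to $O(nmL^2/\eb^2)$, and we choose $\eb$ to balance the two contributions. For proportionality, the initial exploration only has to estimate the $n$ numbers $c_i$. The details are in Appendix~\ref{app:regret}.
\end{proof}

\section{Lower Bounds}

Both lower bounds use Gaussian values of variance $1$ with means in $[1/8,1]$.

\begin{thm}\label{thm:eflow}
There is an absolute constant $c>0$ with the following property. If $n\ge300$, $m\ge2500$ and $T\ge n^5m$, then no algorithm achieves regret $c\,n^{2/3}m^{1/3}T^{2/3}$ under envy-freeness.
\end{thm}

\begin{proof}[Proof sketch]
We build a chain of $\Theta(n)$ players, each indifferent between her own bundle and her predecessor's. Some of them dislike a few hidden item types by an extra $\gamma$. Giving those types to the predecessors relaxes the envy constraints, and the gains add up to $\Theta(n\gamma)$ per round. Finding the hidden types takes $\Omega(nm/\gamma^2)$ observations, each costing $\Omega(1/n)$ in welfare. So the regret is at least of order $\min\{Tn\gamma,\,m/\gamma^2\}$. See Appendix~\ref{app:eflow}.
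\end{proof}

\begin{thm}\label{thm:proplow}
Let $n,m\ge2$ and $T\ge16$. If an algorithm achieves regret $R>0$ under proportionality, then $R\ge\frac1{72}\min\{T,\,(n\ln T)^{1/3}T^{2/3}\}$.
\end{thm}

The proof, in Appendix~\ref{app:proplow}, is a many-player version of the two-instance argument in~\cite{PSZ}. It matches Theorem~\ref{thm:prop} up to a constant factor when $T\ge n^4m^3L^4$.

\section{Discussion}

Our bounds for envy-freeness leave two gaps. The first consists of logarithmic factors. The second concerns shorter horizons. For $n^5m\le T<n^{16}m$, Theorems~\ref{thm:ef}(a) and~\ref{thm:eflow} determine the regret only up to a factor $\tilde O(n^{1/3})$, and for smaller $T$ we prove no matching lower bound. We have not optimized the additive term in Theorem~\ref{thm:ef}(b). It would be interesting to know whether it can be replaced by $\tilde O(n^{3/2}\sqrt{mT})$, which would make the rate tight for all $T\ge n^5m$.

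Theorem~\ref{thm:eflow} needs some lower limits on $n$ and $m$. For $m=1$ the regret is zero. For $n=2$ envy-freeness coincides with proportionality, so the leading term does not grow polynomially with $m$. We do not know the smallest valid limits.

\appendix

\section{Proof of Lemma~\ref{lem:robust}}\label{app:robust}

\subsection{Reduction to Menus}

A \emph{system} on $n$ players and $n$ bundles consists of
\begin{itemize}
\item slacks $s_{ij}\ge0$ with $s_{ii}=0$, and errors $e_{ij}\in[0,1]$;
\item prices $P_j\ge0$ with $\sum_jP_j\le2n$, and a number $\rho>0$.
\end{itemize}
A \emph{menu} consists of subsidies $q\in\mathbb R^n_{\ge0}$ and a map $\tau:[n]\to[n]$, not necessarily injective, that gives each player's choice of bundle. Write $U_{ij}=q_j-s_{ij}$ and $q_{\max}=\max_jq_j$.

The menu has \emph{margin} $\eta>0$ if $U_{i\tau(i)}\ge U_{ij}+\eta$ for all $i$ and all $j\ne\tau(i)$. It is \emph{safe} if $U_{i\tau(i)}\ge U_{ij}+e_{i\tau(i)}+e_{ij}$ for all such $i,j$. A menu with margin $2$ is safe. Under either condition,
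\begin{equation}\label{eq:ir}
U_{i\tau(i)}\ge q_i\ge0\qquad\text{and hence}\qquad s_{i\tau(i)}\le q_{\max}.
\end{equation}
For $\chi\in\{0,1\}$ define
\[
\cost_\chi(q,\tau)=\sum_i\big(P_{\tau(i)}-P_i-\chi e_{i\tau(i)}^2\big)+\rho\,q_{\max}.
\]

\begin{lemma}\label{lem:reduce}
In the setting of Lemma~\ref{lem:robust}, let $V$ be the maximum of $W+\chi h$ over allocations in $\K(\mu,\epsilon)$. There is a system with $\rho=12n\eb/a$ in which every safe menu satisfies $\OPT-V\le\cost_\chi(q,\tau)/(a^2n)$.
\end{lemma}

\begin{proof}
We have $V\le2$. By linear programming duality there is $p\in\mathbb R^m$ with $\mass(p)=V$ and
\begin{equation}\label{eq:dual}
W(Z)+\chi h(Z)\le\sum_i\ip p{Z_i}\qquad\text{for all }Z\in\K(\mu,\epsilon).
\end{equation}
Taking all rows of $Z$ equal to one coordinate vector shows that $p\ge0$.

Let $Y$ be an optimal envy-free allocation. Put $\beta=1/(a^2n)$ and $t_{ij}=\ip{\mu_i}{Y_i-Y_j}/c_i$. By~\eqref{eq:mass}, both $\mass(Y_j)$ and $t_{ij}$ lie in $[0,\beta]$. With $u=4\eb\beta/a$, define
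\[
s_{ij}=\frac{t_{ij}}u,\qquad e_{ij}=\frac{\ip{\epsilon_i}{Y_j}+\eb\,t_{ij}}{2\eb\beta},\qquad P_j=\frac{\ip p{Y_j}}\beta .
\]
This is a system, since $\sum_jP_j=V/\beta\le2n$. Given a safe menu, let $Z_i=Y_{\tau(i)}+uq_{\tau(i)}\one$.

We first check that $Z\in\K(\mu,\epsilon)$. If $\tau(i)=\tau(l)$, then $Z_i=Z_l$. Otherwise let $j=\tau(i)$, $j'=\tau(l)$ and $g=U_{ij}-U_{ij'}\ge e_{ij}+e_{ij'}$. Then $\ip{\mu_i}{Z_i-Z_l}=c_iug\ge aug$. Also $|q_j-q_{j'}|\le g+s_{ij}+s_{ij'}$, so
\begin{align*}
\ip{\epsilon_i}{|Z_i-Z_l|}&\le\ip{\epsilon_i}{Y_j+Y_{j'}}+\eb\,(ug+t_{ij}+t_{ij'})\\
&=2\eb\beta(e_{ij}+e_{ij'})+\eb ug\ \le\ aug .
\end{align*}
The last step uses $2\eb\beta=au/2$ and $\eb\le a/2$.

Next we bound the terms of~\eqref{eq:dual}. We have $\ip{\mu_i}{Z_i}=\ip{\mu_i}{Y_i}+c_iuU_{i\tau(i)}$, so $W(Z)\ge\OPT$ by~\eqref{eq:ir}. By Cauchy--Schwarz, $\ip{\epsilon_i}{Y_j}^2\le\beta\ip{\epsilon_i^2}{Y_j}$, and therefore
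\[
\beta e_{ij}^2\le\ip{\epsilon_i^2/\eb^2}{Y_j}+t_{ij}.
\]
Together with~\eqref{eq:ir}, this gives $h(Z)\ge\beta\sum_ie_{i\tau(i)}^2-unq_{\max}$. Finally,
\[
\sum_i\ip p{Z_i}\le V+\beta\sum_i(P_{\tau(i)}-P_i)+2unq_{\max}.
\]
Substituting these three bounds in~\eqref{eq:dual} proves the lemma, because $3un=\beta\rho$.
\end{proof}

\subsection{Greedy Subsidies}

\begin{lemma}\label{lem:greedy}
Let $B_1,\dots,B_r$ be an ordered partition of the bundles into nonempty blocks. Let $\eta>0$ and let $g_1,\dots,g_r\ge0$ be given gaps. There is a menu with margin $\eta$ and the following properties.
\begin{enumerate}
\item[(i)] If $j\in B_\ell$ and $j'$ lies in an earlier block, then $q_j\ge q_{j'}+\eta+g_\ell$.
\item[(ii)] Bundle $\tau(i)$ lies $d_i\ge0$ blocks after bundle $i$.
\item[(iii)] $q_{\max}\le\sum_\ell g_\ell+3n\eta+2\eta\sum_id_i\le\sum_\ell g_\ell+2n^2\eta$.
\end{enumerate}
\end{lemma}

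\begin{proof}
We process the blocks in order, and the bundles of a block in any order. Let $z_\ell$ be $\eta+g_\ell$ plus the largest subsidy in the earlier blocks (plus zero if $\ell=1$). Player $i$ becomes \emph{active} when we start the block containing bundle $i$. From then on she holds the best bundle processed since her activation. Call its value $U_i$; initially $U_i=-\infty$.

When we reach $j\in B_\ell$, we let $q_j$ be the least number $q\ge z_\ell$ such that $|q-s_{ij}-U_i|\ge\eta$ for every active $i$. The active players with $q_j-s_{ij}>U_i$ then \emph{switch} to $j$. Let $\tau(i)$ be the bundle that $i$ holds at the end.

Properties (i) and (ii) hold by construction. By induction, the bundle that a player holds beats every other bundle processed since her activation by at least $\eta$. So $U_{i\tau(i)}\ge q_i$, and by (i) the bundle $\tau(i)$ also beats by $\eta$ every bundle processed before her activation. Thus the menu has margin $\eta$.

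When $q_j$ is chosen, each active player forbids an open interval of length at most $2\eta$, and these intervals cover $[z_\ell,q_j)$. If a player's interval meets $[z_\ell,q_j)$, then $q_j$ lies to the right of it, and she switches to $j$. Hence every subsidy in $B_\ell$ is at most $z_\ell+2\eta n_\ell$, where $n_\ell$ counts the players who switch at least once during $B_\ell$. Player $i$ switches during at most $1+d_i$ blocks. Summing over the $r\le n$ blocks gives the first inequality in (iii).

For the second, $d_i$ is at most the number of bundles in blocks after that of $i$. So $\sum_id_i\le\binom n2$, and $n^2+2n\le2n^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:robust}(a)]
Take the system of Lemma~\ref{lem:reduce} with $\chi=0$. Group the bundles by the value of $\lfloor P_j/(4\rho)\rfloor$, in decreasing order. Apply Lemma~\ref{lem:greedy} with margin $2$ and zero gaps. The menu is safe, and $P_{\tau(i)}-P_i\le4\rho(1-d_i)$ for every $i$. Therefore
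\[
\cost_0\le4\rho\sum_i(1-d_i)+\rho\Big(6n+4\sum_id_i\Big)=10\rho n .
\]
Lemma~\ref{lem:reduce} now gives $\OPT-V\le120n\eb/a^3$.
\end{proof}

\subsection{Using the Bonus}

If $\eb\le a/(600n^5)$, then $\rho\le1/(48n^4)$. So Lemma~\ref{lem:robust}(b) follows from Lemma~\ref{lem:reduce} with $\chi=1$ and the next lemma.

\begin{lemma}\label{lem:bonus}
Every system with $\rho\le1/(48n^4)$ has a safe menu with $\cost_1\le16\rho\sqrt{n\log_2n}$.
\end{lemma}

\begin{proof}
Let $\eta=n^{-1/2}$ and $w=16n^2\rho$, so that $3nw\le\eta^2$. Round every price down to a multiple of $4\rho\eta$. This changes the cost of any menu by at most $4\rho\sqrt n$. It therefore suffices to find a safe menu with $\cost_1\le12\rho\sqrt{n\log_2n}$ for the rounded prices, which we use from now on. We may assume that \emph{every safe menu has positive cost}, since otherwise we are done.

\textbf{Step 1: if $s_{ij}\le12n^2$, then $P_j>P_i-w$.}
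Order the bundles by nonincreasing price. Apply Lemma~\ref{lem:greedy} with singleton blocks, margin $2$, gap $12n^2$ at $j$, and no other gaps. Then $q_{\max}\le16n^2$, and no player chooses a bundle more expensive than her own. By (i), player $i$ strictly prefers $j$ to every earlier bundle, so $P_{\tau(i)}\le P_j$. Thus $0<\cost_1\le P_j-P_i+w$.

\textbf{Step 2: bounding the errors.}
Let $r(x)$ be the number of bundles with price at least $x$. For $x>y+w$ define
\[
\phi(x,y)=\min\Big\{1,\ \sqrt{3\,\big(r(y-w)-r(x)\big)(x-y)}\Big\}.
\]
We claim that whenever $s_{ij}\le8n^2$,
\begin{equation}\label{eq:errors}
e_{ij}\le\begin{cases}\eta&\text{if }P_j\le P_i+w,\\ \phi(P_j,P_i)&\text{if }P_j>P_i+w.\end{cases}
\end{equation}
List first the bundles other than $j$ with price at least $P_i-w$, then $j$, and then the rest. Sort the first and last groups by nonincreasing price. Apply Lemma~\ref{lem:greedy} with singleton blocks, margin $2$, gap $8n^2$ at $j$, and no other gaps. Then $q_{\max}\le12n^2$.

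Player $i$ strictly prefers $j$ to every earlier bundle. By~\eqref{eq:ir} and Step~1, she does not choose a later one. So $\tau(i)=j$.

Step~1 also gives $P_j>P_i-w$. Hence, by (ii), a player $l$ can choose a bundle more expensive than her own only if $\tau(l)=j$ and $P_i-w\le P_l<P_j$. The number of players with prices in this range is $D=r(P_i-w)-r(P_j)$. Consequently
\[
0<\cost_1\le D\,(P_j-P_i+w)-e_{ij}^2+w .
\]
If $P_j\le P_i+w$, this gives $e_{ij}^2\le3nw\le\eta^2$. Otherwise $D\ge1$, and it gives $e_{ij}^2\le3D(P_j-P_i)$. This proves~\eqref{eq:errors}.

\textbf{Step 3: summing along chains.}
For a number $z$, let $\pi(z)$ be the maximum of $\sum_t\phi(x_t,y_t)$ over all finite, possibly empty, sequences of prices
\[
x_1>y_1\ge x_2>y_2\ge\dots\ge z\qquad\text{with }x_t>y_t+w\text{ for every }t.
\]
The function $\pi$ is nonnegative and nonincreasing, and
\begin{equation}\label{eq:pi}
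\pi(P_i)\ge\pi(P_j)+\phi(P_j,P_i)\qquad\text{whenever }P_j>P_i+w.
\end{equation}
We claim that $\pi\le\Pi:=6\sqrt{n\log_2n}$.

Fix a sequence, and put $\alpha_t=r(x_t)$ and $\alpha'_t=r(y_t-w)$. Then $1\le\alpha_t\le\alpha'_t\le n$. Since $x_{t+2}\le y_{t+1}<y_t-w$, we have $\alpha'_t\le\alpha_{t+2}$. Telescoping separately over odd and even $t$ gives
\[
\sum_t\log_2(\alpha'_t/\alpha_t)\le2\log_2n .
\]
The intervals $(y_t,x_t)$ are disjoint, and $r\ge\alpha_t$ on the $t$th one. Hence
\[
\sum_t\alpha_t(x_t-y_t)\le\int_0^\infty r(x)\,dx=\sum_jP_j\le2n .
\]
At most $2\log_2n$ indices have $\alpha'_t>2\alpha_t$, and each contributes at most $1$. Every other index satisfies $\alpha'_t-\alpha_t\le\alpha_t\log_2(\alpha'_t/\alpha_t)$. By Cauchy--Schwarz, these indices contribute at most $\sqrt{3\cdot2\log_2n\cdot2n}$ in total. As $\log_2n\le\sqrt{n\log_2n}$ and $2+\sqrt{12}<6$, the claim follows.

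\textbf{Step 4: the final menu.}
Let the blocks be the sets of bundles of equal price, in decreasing order of price. Let $g_1=0$, and let $g_\ell$ be the increase of $\pi$ from block $\ell-1$ to block $\ell$. Apply Lemma~\ref{lem:greedy} with margin $2\eta$. Then
\[
q_{\max}\le\Pi+4n^2\eta\le6n+4n^2\le8n^2-2 .
\]
We check that the menu is safe. Fix $i$ and $j\ne\tau(i)$. Since $P_{\tau(i)}\le P_i$, \eqref{eq:ir} and~\eqref{eq:errors} give $e_{i\tau(i)}\le\eta$. There are three cases.
\begin{itemize}
\item If $s_{ij}>8n^2$, then $U_{ij}\le-2\le U_{i\tau(i)}-2$.
\item If $s_{ij}\le8n^2$ and $P_j\le P_i+w$, then $e_{ij}\le\eta$, and the margin $2\eta$ suffices.
\item If $s_{ij}\le8n^2$ and $P_j>P_i+w$, then (i), \eqref{eq:pi} and~\eqref{eq:errors} give
\[
U_{i\tau(i)}-U_{ij}\ge q_i-q_j\ge\pi(P_i)-\pi(P_j)+2\eta\ge e_{ij}+2\eta .
\]
\end{itemize}
Finally, distinct prices differ by at least $4\rho\eta$, so $P_{\tau(i)}-P_i\le-4\rho\eta d_i$. By (iii),
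\[
\cost_1\le-4\rho\eta\sum_id_i+\rho\Big(\Pi+6n\eta+4\eta\sum_id_i\Big)=\rho\,(\Pi+6\sqrt n)\le12\rho\sqrt{n\log_2n}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:ef} and~\ref{thm:prop}}\label{app:regret}

Two high-probability events are common to both proofs. First, apply the sub-Gaussian tail bound to each pair $(i,k)$ and each possible sample size. With probability at least $1-2nmTe^{-L}=1-1/(8T)$,
\begin{equation}\label{eq:conf}
|\hat\mu_{ik}-\mu_{ik}|\le\epsilon_{ik}/2\qquad\text{for all }i,k\text{ in all rounds.}
\end{equation}

Second, let $h_t$ be the bonus function of round $t$, and let $\xi_t\in[0,1]$ be the value of $\epsilon_{i_tk_t}^2$ at the start of that round. Its conditional expectation given the past is $\eb^2h_t(X^t)$. Summing a harmonic series for each pair gives $\sum_t\xi_t\le nm(1+8L(1+\ln T))$. Since $e^{-x}\le1-x/2$ on $[0,1]$, the process $\exp\sum_{t'\le t}(\frac12\eb^2h_{t'}(X^{t'})-\xi_{t'})$ is a supermartingale. By Markov's inequality, with probability at least $1-e^{-L}$,
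\begin{equation}\label{eq:sum}
\sum_th_t(X^t)\le\frac{2\sum_t\xi_t+2L}{\eb^2}=O(nmL^2/\eb^2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ef}]
The first $T_0$ rounds are fair and contribute at most $T_0=O(nmL/\eb^2)$ to the regret. Suppose that $T_0<T$. After these rounds each $N_{ik}$ is binomial with mean at least $16L/\eb^2$. By the Chernoff bound, with probability at least $1-nme^{-2L}$ all counts are at least $8L/\eb^2$. In that case $\epsilon_{ik}\le\eb$ in every later round. This event, \eqref{eq:conf} and~\eqref{eq:sum} hold together with probability at least $1-1/T$, and we assume that they do.

By~\eqref{eq:conf},
\[
\K(\mu,\epsilon)\subseteq\K(\hat\mu,\epsilon/2)\subseteq\K(\mu,0).
\]
The second inclusion shows that every $X^t$ is envy-free. The first shows that the allocation $X$ of Lemma~\ref{lem:robust} is feasible in round $t>T_0$. As $|\hat W-W|\le\eb/2$ on allocations,
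\[
W(X^t)+\chi h_t(X^t)\ge W(X)+\chi h_t(X)-\eb .
\]

For (a), the regret is therefore $O(nmL/\eb^2+Tn\eb)$. Take $\eb=\min\{a/2,(mL/T)^{1/3}\}$. If the minimum is the second term, we obtain the stated bound. If it is the first, then $T=O(mL)$, and the bound holds because the regret is at most $T$.

For (b), \eqref{eq:sum} shows that the regret is $O(nmL^2/\eb^2+T\eb\sqrt{n\log n})$. The stated bound follows on taking
\[
\eb=\min\Big\{\frac a{600n^5},\ \Big(\frac{mL^2}T\sqrt{\frac n{\log_2n}}\Big)^{1/3}\Big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
We may assume that $T\ge nL$, since otherwise the bound is trivial. Let $\zeta=(nL/T)^{1/3}$, $\eb^2=L\sqrt{m/T}$ and $s=\lceil16L/\zeta^2\rceil$. Use $\UAR$ for the first $2ns$ rounds, and let $\hat c_i$ be the average of the first $s$ values of player $i$. Under $\UAR$ these values are independent with mean $c_i$ and variance proxy at most $2$. So with probability at least $1-3ne^{-L}$, every player receives at least $s$ items in these rounds and $|\hat c_i-c_i|\le\zeta/2$. Assume this, \eqref{eq:conf} and~\eqref{eq:sum}; together they have probability at least $1-1/T$.

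In each later round, let $\underline\mu_{ik}=\max\{a,\hat\mu_{ik}-\epsilon_{ik}/2\}$. The candidates are $\UAR$ and all allocations with $\ip{\underline\mu_i}{X_i}\ge(\hat c_i+\zeta/2)/n$ for every $i$. Use a candidate $X^t$ that maximizes $\hat W+2h_t$.

Every candidate is proportional, and the allocation $X$ of Lemma~\ref{lem:prop} is a candidate. The inequality $\epsilon_{ik}/2\le\epsilon_{ik}^2/\eb^2+\eb^2$ gives $|\hat W-W|\le h_t+\eb^2$ on allocations. Hence
\[
W(X^t)+3h_t(X^t)\ge W(X)+h_t(X)-2\eb^2\ge\OPT-O(\zeta+n\eb^2).
\]
The regret is thus $O(nL/\zeta^2+T\zeta+Tn\eb^2+nmL^2/\eb^2)$, which is the stated bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:eflow}}\label{app:eflow}

Here and in Appendix~\ref{app:proplow} we use the divergence decomposition for bandits~\cite[Lemma~15.1]{LS}, which is the chain rule for relative entropy. Suppose that two instances with unit-variance Gaussian values have means that differ by $\gamma$ on a set of player--type pairs and agree elsewhere. Then the divergence of the law of the history under the first from its law under the second is $\gamma^2/2$ times the expected number of observations of those pairs under the first.

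\subsection{The Instances}

Let $N=4\lfloor n/12\rfloor$, so that $N\ge100$ and $3N\le n\le4N$. Let
\[
K=\min\{N,\lfloor m/25\rfloor\}\ge100,\qquad G=\lfloor m/(25K)\rfloor,\qquad \omega=GK/m\in[\tfrac1{50},\tfrac1{25}].
\]
Partition the types into sets $A$, $D$ and $C$ with $|A|=|D|=GK$, and split $A$ into $G$ groups of size $K$. Put
\[
\delta=\frac1{8N^3},\qquad\gamma=10^{-4}\Big(\frac m{NT}\Big)^{1/3}\le\frac1{8N^2},\qquad\Gamma=\gamma N\omega .
\]
Then $T\Gamma=\Omega(n^{2/3}m^{1/3}T^{2/3})$, and in particular $NT\Gamma\ge1$. We will show that no algorithm achieves regret $T\Gamma/100$.

Let $J$ be the set of odd integers between $N/2$ and $N$, so that $|J|=N/4$. A \emph{cell} is a pair consisting of a player $j\in J$ and a group. Independently for each cell, with probability $1/2$ we \emph{mark} one uniformly random type of the group for $j$. Let $\theta_{jk}=1$ if $k$ is marked for $j$, and let $\theta_{jk}=0$ in all other cases.

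For $j\in[N+1]$, let $o_j$ be the number of odd integers in $[j,N]$, and define
\[
\nu_{jk}=\begin{cases}1&k\in C,\\ 1-\dfrac j{2(N+1)}&k\in D,\\ 1-\delta jo_j-\gamma\theta_{jk}&k\in A.\end{cases}
\]
For $k\in A$ we have
\begin{equation}\label{eq:nu}
0\le1-\nu_{jk}\le\frac1{4N},\qquad|\nu_{j+1,k}-\nu_{jk}|\le\delta N+\gamma\le\frac1{4N^2}.
\end{equation}
Each player $j\le N$ has $\mu_j=\nu_j$. Each \emph{outer} player $s>N$ has $\mu_s=\frac12\big(1-\frac N{n-N}\big)\nu_{N+1}$. All means lie in $[1/8,1]$.

\subsection{Welfare of Envy-Free Allocations}

For every allocation $X$, collecting coefficients gives
\begin{multline}\label{eq:lag}
2W(X)+\sum_{j=1}^{N-1}j\ip{\nu_{j+1}}{X_{j+1}-X_j}+\frac N{n-N}\sum_{s>N}\ip{\nu_{N+1}}{X_s-X_N}\\
=\sum_{j\le N}\ip{v_j}{X_j}+\sum_{s>N}\ip{\nu_{N+1}}{X_s},
\end{multline}
where
\[
v_j=(j+1)\nu_j-j\nu_{j+1}=\one-\delta j(j+1)(o_j-o_{j+1})\one_A-\gamma(j+1)\theta_j+\gamma j\theta_{j+1}.
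\]
Here $\one_A$ is the indicator vector of $A$, and $o_j-o_{j+1}$ is $1$ for odd $j$ and $0$ for even $j$. Define
\[
F(X)=\gamma\sum_{j\in J}(j-1)\ip{\theta_j}{X_{j-1}} .
\]
If $X$ is envy-free, both sums on the left of~\eqref{eq:lag} are nonnegative. Also $\nu_{N+1}\le\one$, and $\delta j(j+1)\ge1/(32N)$ for $j\in J$. So every envy-free $X$ satisfies
\begin{equation}\label{eq:weak}
2W(X)\le1+F(X)-\frac1{32N}\sum_{j\in J}\ip{\one_A}{X_j}.
\end{equation}

\begin{lemma}\label{lem:Y}
For every marking there is an envy-free allocation $Y$ with $2W(Y)=1+F(Y)$ and $0\le F(Y)\le\Gamma/4$. Moreover, $\E F(Y)\ge3\Gamma/64$.
\end{lemma}

\begin{proof}
All outer players receive the same bundle, which we call $Y_{N+1}$. We allocate the three sets of types in turn.

Call $k\in A$ \emph{light} if it is marked for at most $N/K$ players. Whenever a light type is marked for $j$, give a share $K/N$ of it to player $j-1$. Divide the rest of $A$ equally among the outer players. Every bundle then has mass at most $\omega/N$ in $A$.

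Give bundle $j\in[N+1]$ a share $2(N+1-j)/(N(N+1))$ of each type in $D$. Its mass in $D$ is at most $2\omega/N$, and this mass drops by $2\omega/(N(N+1))$ from each bundle to the next.

Spread each bundle's remaining mass evenly over $C$, choosing the amounts so that the $n$ players' masses sum to $1$ and
\begin{equation}\label{eq:tight}
\ip{\nu_{t+1}}{Y_{t+1}-Y_t}=0\qquad\text{for }t=1,\dots,N.
\end{equation}
We must check that these amounts are nonnegative. Equation~\eqref{eq:tight} says that
\[
\mass(Y_{t+1})-\mass(Y_t)=\ip{\one-\nu_{t+1}}{Y_{t+1}-Y_t}.
\]
The right side does not involve $C$, and by~\eqref{eq:nu} its absolute value is at most $2\omega/N^2$. So every mass is at least $1/n-2\omega/N$. Since $1/n\ge1/(4N)\ge5\omega/N$, this is at least $3\omega/N$, which covers the bundle's mass in $A\cup D$. Thus $Y$ is an allocation.

Next we check envy-freeness. For $j\ge j'$ in $[N+1]$ and $t\in[N]$, adding the contributions of $D$ and $A$ gives
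\[
\ip{\nu_j-\nu_{j'}}{Y_{t+1}-Y_t}\ge(j-j')\Big(\frac\omega{N(N+1)^2}-\frac1{4N^2}\cdot\frac{2\omega}N\Big)\ge0 .
\]
By~\eqref{eq:tight},
\[
\ip{\nu_i}{Y_i-Y_l}=\begin{cases}\sum_{t=l}^{i-1}\ip{\nu_i-\nu_{t+1}}{Y_{t+1}-Y_t}&\text{if }l<i,\\[2pt] \sum_{t=i}^{l-1}\ip{\nu_{t+1}-\nu_i}{Y_{t+1}-Y_t}&\text{if }l>i.\end{cases}
\]
All of these terms are nonnegative, so $Y$ is envy-free.

Odd players $j\le N$ receive nothing from $A$, and outer players receive nothing from $D$. So~\eqref{eq:lag} and~\eqref{eq:tight} give $2W(Y)=1+F(Y)$. Also $F(Y)\le\gamma N|J|\,\omega/N=\Gamma/4$.

Finally, condition on $k$ being marked for $j$. The expected number of other players for whom $k$ is marked is at most $N/(8K)$. If $k$ is not light, that number is at least $\lfloor N/K\rfloor\ge N/(2K)$. By Markov's inequality, $k$ is light with probability at least $3/4$. Since $j-1\ge N/2$,
\[
\E F(Y)\ge\frac{NG}4\cdot\frac12\cdot\frac34\cdot\gamma\,\frac N2\cdot\frac K{Nm}=\frac{3\Gamma}{64}.\qedhere
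\]
\end{proof}

\subsection{The Cost of Finding the Marks}

Suppose that an algorithm achieves regret $T\Gamma/100$. Let $\mathcal E$ be the event that all of its allocations are envy-free and its regret is at most this bound. Probabilities and expectations now include the random marking, and $\Pr(\mathcal E)\ge1-1/T$.

Put $\xi=134K/N$. Every entry of an envy-free allocation is at most $\xi$. This is clear if $K=N$. Otherwise $K\ge m/50$, and~\eqref{eq:mass} bounds each entry by $8m/n\le\xi$. For $j\in J$ and $k\in A$, define
\[
Q_{jk}=\frac1T\sum_t\min\Big\{1,\frac{X^t_{j-1,k}}\xi\Big\},\qquad Q=\frac1{|J|G}\sum_{j,k}\theta_{jk}Q_{jk}.
\]
These quantities lie in $[0,1]$. Also let $S=\sum_t\sum_{j\in J}\ip{\one_A}{X^t_j}\le T$. On $\mathcal E$,
\[
\frac1T\sum_tF(X^t)\le\frac{\gamma N\xi}m\,|J|G\,Q\le34\Gamma Q .
\]
By~\eqref{eq:weak} and Lemma~\ref{lem:Y}, on $\mathcal E$ we therefore have
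\begin{equation}\label{eq:key}
\frac\Gamma{50}\ge F(Y)-34\Gamma Q+\frac S{32NT}.
\end{equation}
In particular $S\le1089NT\Gamma$ on $\mathcal E$, so $\E S\le1089NT\Gamma+1\le1100NT\Gamma$. Note that $\E S=\sum_{j\in J,k\in A}\E N_{jk}$, where $N_{jk}$ is the final number of observations of the pair $(j,k)$.

Fix $j\in J$ and $k\in A$. Let $\E_0$ condition on their cell having no mark, and let $\E_1$ condition on $\theta_{jk}=1$. The other cells have the same law under both conditionings. The divergence between the two joint laws of the other cells and the history is thus $\gamma^2\E_0N_{jk}/2$. For nonnegative variables, $\E_0\le2\E$. So Pinsker's inequality gives
\[
\E_1Q_{jk}\le\E_0Q_{jk}+\frac\gamma2\sqrt{\E_0N_{jk}}\le2\E Q_{jk}+\frac\gamma2\sqrt{2\E N_{jk}}.
\]
Since $\Pr(\theta_{jk}=1)=1/(2K)$, the quantity $\E Q$ is half the average of $\E_1Q_{jk}$ over the $N\omega m/4$ pairs $(j,k)$. For each $k$ we have $\sum_{j\in J}Q_{jk}\le1/\xi$. By concavity of the square root,
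\[
\E Q\le\frac1{|J|\xi}+\gamma\sqrt{\frac{\E S}{2N\omega m}}\le\frac1{33K}+\sqrt{\frac{550\gamma^3NT}m}\le\frac1{3300}+10^{-4}.
\]
Now drop the last term of~\eqref{eq:key}, multiply by the indicator of $\mathcal E$, and take expectations. Using Lemma~\ref{lem:Y} and dividing by $\Gamma$, we obtain
\[
\frac1{50}\ge\frac3{64}-\frac1{4T}-34\Big(\frac1{3300}+10^{-4}\Big)>0.03,
\]
a contradiction.\qed

\section{Proof of Theorem~\ref{thm:proplow}}\label{app:proplow}

Let $B$ be a set of $\lfloor m/2\rfloor$ types, so that $\omega=|B|/m\in[1/3,1/2]$. In the \emph{base instance}, $\lfloor n/2\rfloor\ge n/3$ \emph{low} players have mean $1/4$ for every type. The other players have mean $1$ on $B$ and $1/2$ elsewhere.

Give each low player mass $1/n$ outside $B$, and divide the rest equally among the other players. This allocation is proportional. Comparing with it shows that every allocation $X$ satisfies
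\[
\OPT-W(X)\ge\sum_{i\text{ low}}r_i(X),\qquad r_i(X)=\frac14\Big(\mass(X_i)-\frac1n\Big)+\frac12\ip{\one_B}{X_i}.
\]
If $X$ is proportional, then $\mass(X_i)\ge1/n$ for each low $i$, and so $r_i(X)\ge\ip{\one_B}{X_i}/2\ge0$.

Suppose that an algorithm achieves regret $R$, and put $\gamma=36R/T$. If $\gamma>1/2$ we are done, so assume that $\gamma\le1/2$. Let $R_i=\sum_tr_i(X^t)$, and let $\mathcal E$ be the event that the algorithm meets its guarantee on the base instance. Some low player $i$ has $\E[R_i\one_{\mathcal E}]\le3R/n$. Her expected number of items from $B$ is then at most $6R/n+1$. By Markov's inequality,
\[
\Pr(R_i<12R/n)\ge3/4-1/T\ge1/2 .
\]

Now raise player $i$'s means on $B$ by $\gamma$. In this instance, proportionality requires
\[
\tfrac14\big(\mass(X_i)-1/n\big)+\gamma\ip{\one_B}{X_i}\ge\gamma\omega/n,
\]
and hence $r_i(X)\ge\gamma/(3n)$. So the event $R_i<12R/n=T\gamma/(3n)$ now has probability at most $1/T$.

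By the data-processing inequality, the divergence between the two laws of the history is at least $\frac12\ln T-\ln2\ge\frac14\ln T$. By the divergence decomposition, it is at most $3R\gamma^2/n+1/8$. Thus $3R\gamma^2/n\ge\frac18\ln T$, which gives $R\ge(n\ln T)^{1/3}T^{2/3}/32$.\qed

\end{document}
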